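\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

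\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Totally degenerate fibers of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fiber of a Lagrangian fibration is totally degenerate if its first cohomology has no part of weight one. We prove that a Lagrangian fibration $X\to\PP^n$ on a hyperk\"ahler variety of arbitrary deformation type has such a fiber, provided that $b_2(X)\ge 7$ and $n\le 2^{\lfloor (b_2(X)-5)/2\rfloor}$. In particular the differential of the fibration vanishes at some point. With no hypothesis on $b_2(X)$, we extend Matsushita's dichotomy between isotriviality and maximal variation to the abelian parts of singular fibers. We also show that a smooth complete family of abelian varieties which is Lagrangian for a generically non degenerate holomorphic $2$-form is isotrivial.
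\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Every elliptic $K3$ surface has a fiber made of rational curves, because its Euler characteristic is not zero. Now let $\pi\colon X\to\PP^n$ be a Lagrangian fibration on a hyperk\"ahler (HK) variety. Hwang and Oguiso~\cite{HO} described the general singular fibers, which retain an abelian variety of dimension at least $n-1$. Little is known about the fibers in higher codimension. The first question is whether the abelian variety must disappear entirely in some fiber, so that $d\pi$ vanishes at some point.

If the topological Euler characteristic of $X$ is not zero, then a zero of $d\pi$ is found as for surfaces. This covers the known deformation types. In general it is not known whether the Euler characteristic of a HK variety can vanish; see~\cite{OSV} for questions on the Chern numbers of HK's. In this paper we avoid the Euler characteristic. We show that the abelian part keeps degenerating as long as it varies, and that it cannot stop varying if $b_2(X)$ is at least about $2\log_2 n+5$.

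The closest earlier work concerns the smooth fibers. Matsushita conjectured that their variation is either zero or maximal. Van Geemen and Voisin~\cite{vGV} proved this for general fibrations by means of the Kuga--Satake construction, and Bakker~\cite{Bak} proved the conjecture in full. We need analogous information over subvarieties of the discriminant. There the base is singular, the induced $2$-form has zeros, and the local system may be reducible. Because of the zeros, the flatness of complete special K\"ahler manifolds, proved by Lu~\cite{Lu}, does not apply.

\subsection{Extremal subvarieties}
For a projective variety $F$ we let
\begin{equation}
a(F):=\tfrac12\dim \Gr^W_1H^1(F;\QQ).
\end{equation}
For $b\in\PP^n$ we let $X_b:=\pi^{-1}(b)$, with the reduced structure, and $a(b):=a(X_b)$. Let $\Sigma\subset\PP^n$ be closed and irreducible. Over a smooth dense open $\Sigma^0\subset\Sigma$ the spaces $\Gr^W_1H^1(X_b;\QQ)$ form a variation of Hodge structure $V_\Sigma$. We denote its rank by $2a(\Sigma)$. One always has
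\begin{equation}\label{deltareg}
a(\Sigma)\ge\dim\Sigma,
\end{equation}
see Proposition~\ref{tau}. This is a form of Ng\^o's $\delta$-regularity of integrable systems, compare~\cite{AF}.

\begin{dfn}
The fiber $X_b$ is \emph{totally degenerate} if $a(b)=0$. A closed irreducible $\Sigma\subset\PP^n$ is \emph{extremal} if $a(\Sigma)=\dim\Sigma$.
\end{dfn}

\begin{rmk}
The base $\PP^n$ is extremal, and so is every prime divisor $\Sigma$ with $a(\Sigma)<n$. A point is extremal if and only if the fiber over it is totally degenerate.
\end{rmk}

\subsection{Main results}
\begin{thm}\label{main}
Let $\pi\colon X\to\PP^n$ be a Lagrangian fibration on a HK variety, and suppose that
\begin{equation}\label{bound}
b_2(X)\ge 7,\qquad n\le 2^{\lfloor (b_2(X)-5)/2\rfloor}.
\end{equation}
Then $\pi$ has a totally degenerate fiber, and $d\pi$ vanishes at a point of that fiber.
\end{thm}

For example, \eqref{bound} holds if $b_2(X)\ge 9$ and $\dim X\le 8$, or if $b_2(X)\ge 23$ and $\dim X\le 1024$. For a very general fibration there is a finer statement, which the Euler characteristic does not give even for the known deformation types.

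\begin{thm}\label{verygeneral}
Suppose that~\eqref{bound} holds, and that $(X,h,\pi)$ is very general among polarized Lagrangian fibrations. Let $\Sigma\subset\PP^n$ be extremal. Then the period map of $V_\Sigma$ is generically finite, and $\pi$ has a totally degenerate fiber over a point of $\Sigma$.
\end{thm}

Both theorems are deduced from the following one, which has no hypothesis on $b_2(X)$. We let $T(X)\subset H^2(X;\QQ)$ be the transcendental part.

\begin{thm}\label{strata}
Let $\pi\colon X\to\PP^n$ be a Lagrangian fibration on a HK variety, and let $\Sigma\subset\PP^n$ be extremal. Then the following hold:
\begin{enumerate}
\item On a finite \'etale cover of $\Sigma^0$ we have $V_\Sigma=V_0\oplus V'$, where $V_0$ is constant and the period map of $V'$ has generic rank $\frac12\rk V'$.
\item If $V_0\not=0$, there is an embedding of Hodge structures $T(X)\hra H^1(C;\QQ)\otimes V_0$ for some smooth projective curve $C$.
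\item There exists an extremal $\Sigma'\subset\Sigma$, possibly a point, such that $V_{\Sigma'}$ is isotrivial.
\end{enumerate}
\end{thm}

\begin{crl}\label{alternative}
Let $\pi\colon X\to\PP^n$ be a Lagrangian fibration on a HK variety. Either $\pi$ has a totally degenerate fiber, or $T(X)$ embeds in $H^1(C;\QQ)\otimes H^1(A;\QQ)$, where $C$ is a smooth projective curve and $A$ is an abelian variety of dimension at most $n$.
\end{crl}

\begin{rmk}
We do not settle the existence of totally degenerate fibers when~\eqref{bound} fails. What is missing is an argument excluding a minimal extremal subvariety which has positive dimension and is isotrivial.
\end{rmk}

Our argument also gives the following extension of Lu's theorem, for polarized families over a compact base, to $2$-forms which degenerate along a divisor.

\begin{thm}\label{complete}
Let $p\colon\cA\to S$ be a smooth morphism of projective manifolds whose fibers are abelian varieties. Suppose that there is a holomorphic $2$-form on $\cA$ which is non degenerate at some point, and for which the fibers of $p$ are Lagrangian. Then $p$ is isotrivial.
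\end{thm}

\subsection{Outline of the paper}
In Section~\ref{sec:vhs} we study variations of weight one which carry a Lagrangian structure. The cubic of Donagi and Markman~\cite{DM} forces the monodromy group to be a product of symplectic groups over totally real fields, and each factor has maximal variation. A theorem of Grushevsky, Mondello, Salvati Manni and Tsimerman~\cite{GMST} then shows that the variation degenerates, unless it is isotrivial.

In Section~\ref{sec:fibers} we show that $V_\Sigma$ has a Lagrangian structure if $\Sigma$ is extremal.

Section~\ref{sec:locus} contains the inductive step. Since $\Sigma$ is singular, the locus where $V_\Sigma$ degenerates might have large codimension. We prove by a maximum principle that its components are nonetheless extremal.

The theorems stated above are proved in Section~\ref{sec:proofs}. The appendix contains a lemma on Lie algebras.

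\subsection{Conventions}
\begin{enumerate}
\item[$\bullet$] Varieties are complex and quasi projective. A HK variety is a projective irreducible holomorphic symplectic manifold. Its dimension is $2n$ and its symplectic form is $\sigma$.
\item[$\bullet$] A Lagrangian fibration is a surjection $\pi\colon X\to\PP^n$ with connected fibers. By~\cite{Mat1} every component of every fiber is Lagrangian of dimension $n$. In particular $\pi$ is flat.
\item[$\bullet$] A \emph{variation} is a polarized rational variation of Hodge structure of type $\{(1,0),(0,1)\}$ which contains a lattice $V_\ZZ$. We denote the polarization by $Q$, the Hodge norm by $\|\cdot\|$, and the Higgs field by $\theta$. A variation is \emph{isotrivial} if it becomes constant on a finite \'etale cover.
\item[$\bullet$] Let $F$ be projective, and let $F'\to F$ be a surjection with $F'$ smooth and projective. We will use the following two results~\cite[Propositions 8.2.5 and 8.2.7]{Del3}. The kernel of $H^1(F;\QQ)\to H^1(F';\QQ)$ is $W_0H^1(F;\QQ)$. If $F\subset X$ with $X$ smooth and projective, then a class on $X$ which vanishes on $F'$ vanishes on $F$.
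\end{enumerate}

\section{Lagrangian variations of Hodge structure}\label{sec:vhs}

\subsection{Main result}
Let $V$ be a variation on a smooth connected variety $S$. Let $\tau$ be a holomorphic $1$-form on $S$ with values in $V^{1,0}$, closed for the flat connection.

\begin{dfn}
The form $\tau$ has \emph{finite area} if its pull-back to every smooth algebraic curve $C\to S$ is square integrable for the Hodge norm. It is a \emph{Lagrangian structure} on $V$ if in addition $\tau_s\colon T_sS\to V^{1,0}_s$ is surjective for some $s\in S$.
\end{dfn}

The $L^2$ norm of a $1$-form on a curve does not depend on the choice of a metric on the curve. Finite area is preserved by pull-back and by projection to a direct summand of $V$.

\begin{prp}\label{structure}
Suppose that $V$ has a Lagrangian structure. After replacing $S$ by a finite \'etale cover we have $V=V_0\oplus V_1\oplus\dots\oplus V_m$, where $V_0$ is constant, and the following hold:
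\begin{enumerate}
\item For $i\ge 1$ the stalk of $V_i$ is a symplectic vector space over a totally real field $K_i$, and the algebraic monodromy group of $V$ is $\prod_{i\ge 1}\Res_{K_i/\QQ}\Sp(V_i)$.
\item If $V'$ is a sum of some of $V_1,\dots,V_m$, then the period map of $V'$ has generic rank $\frac12\rk V'$.
\end{enumerate}
\end{prp}

\begin{crl}\label{degenerates}
Suppose that $V$ has a Lagrangian structure and is not isotrivial. Let $\ov S$ be a smooth projective compactification of $S$ with simple normal crossing boundary. Then $V$ has infinite local monodromy around some component of $\ov S\setminus S$.
\end{crl}

The proofs are in Subsections~\ref{sub:monodromy} and~\ref{sub:period}.

\subsection{Forms of finite area}
\begin{lmm}\label{exact}
If $\tau$ has finite area and its class in $H^1(S;V_\CC)$ is zero, then $\tau=0$.
\end{lmm}
\begin{proof}
Every tangent vector of $S$ is tangent to a smooth curve, so we may assume that $S$ is a curve. Let $j\colon S\hra\ov S$ be its completion. By Zucker~\cite{Zuc}, the $L^2$ cohomology $H^1_{(2)}(S;V_\CC)$ for a Poincar\'e metric is $H^1(\ov S;j_*V_\CC)$, which is a subspace of $H^1(S;V_\CC)$. Hence the $L^2$ class of $\tau$ is zero, and $\int_S Q(\tau\wedge\ov\tau)=0$. Since $\tau$ is a $(1,0)$-form with values in $V^{1,0}$, this integral is a non zero multiple of the squared $L^2$ norm of $\tau$.
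\end{proof}

\subsection{The monodromy group}\label{sub:monodromy}
We prove Item~(1) of Proposition~\ref{structure}. Reducing the equation $\nabla\tau=0$ modulo $V^{1,0}$ we get the cubic condition of~\cite{DM}:
\begin{equation}\label{cubic}
\theta(v)\tau(w)=\theta(w)\tau(v),\qquad v,w\in T_sS.
\end{equation}
After a finite \'etale cover the algebraic monodromy group $G$ is connected. It is semisimple by~\cite[Section 4.2]{Del2}. Let $\fg\subset\End(V_s)$ be its Lie algebra. The group $G$ is the stabilizer of its invariant tensors, and by the theorem of the fixed part~\cite{Sch} these form constant variations of Hodge structure. Hence the Hodge grading normalizes $\fg_\CC$, and $\theta(v)\in\fg^{-1,1}$ for all $v$. Every simple ideal of $\fg_\CC$ is graded.

Let $\fh$ be a $\QQ$-simple ideal of $\fg$. The $\fh$-component of $\theta$ is not identically zero. Otherwise the local system $\fh\subset\End(V)$ would be unitary. Since it contains a lattice, it would have finite monodromy, whereas $G$ is connected and acts non trivially on $\fh$. Hence there are a point $s$ at which $\tau_s$ is surjective and a simple ideal $\fs\subset\fh_\CC$ such that the $\fs$-component of $\theta_s$ is not zero. Let $W:=\fs\cdot V_{s,\CC}$. This is a graded symplectic subspace, and its orthogonal complement is the space of $\fs$-invariants.

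Let $\xi'$ be an element of type $(-1,1)$ in another simple ideal of $\fg_\CC$. We claim that $\xi'W=0$. In fact $\xi\xi'=0$ for all $\xi\in\fs^{-1,1}$, for reasons of type. Thus the $\fs$-module $\im\xi'$ is killed by $\fs^{-1,1}\not=0$, and hence by $\fs$. Therefore $\xi'W=\fs\cdot\im\xi'=0$.

It follows that $\theta(v)_{|W}\in\fs^{-1,1}$ for all $v$. Given $\alpha\in W^{1,0}$, choose $v$ such that the $W$-component of $\tau(v)$ is $\alpha$, and let $\theta_\alpha:=\theta(v)_{|W}$. By~\eqref{cubic} and surjectivity of $\tau_s$, this does not depend on $v$, and $\theta_\alpha\beta=\theta_\beta\alpha$. The map $\alpha\mapsto\theta_\alpha$ is not zero by our choice of $s$. By Proposition~\ref{lie} we get $\fs=\fsp(W)$.

The simple ideals $\fs_1,\dots,\fs_d$ of $\fh_\CC$ are Galois conjugate. Hence $\fs_j=\fsp(W_j)$ for all $j$, where $W_j:=\fs_j\cdot V_{s,\CC}$. Any other simple ideal of $\fg_\CC$ acts on $W_j$ by scalars, and so it acts by zero. Thus $V_\fh:=\fh\cdot V_s$ has complexification $\bigoplus_j W_j$, and the other $\QQ$-simple ideals of $\fg$ kill $V_\fh$.

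The algebra $K:=\End_\fh(V_\fh)$ has complexification $\CC^d$, and it is a field because the $W_j$ are conjugate. The $W_j$ are graded and pairwise orthogonal, so the elements of $K$ are self-adjoint endomorphisms of a polarized Hodge structure. Hence $K$ is totally real, and $Q$ is the trace of a $K$-bilinear symplectic form on $V_\fh$. Comparing dimensions, we see that $\fh$ is the Lie algebra of $\Res_{K/\QQ}\Sp(V_\fh)$. Item~(1) follows, with $V_0$ the fixed part and $V_1,\dots,V_m$ the variations $V_\fh$. \qed

\subsection{The period map}\label{sub:period}
After a finite \'etale cover and an isogeny, a variation of rank $2g$ comes from a family of principally polarized abelian varieties with a level $3$ structure. Its period map is then a morphism to the fine moduli space $\cA_g(3)$.

\begin{proof}[Proof of Item~(2) of Proposition~\ref{structure}]
Let $\varphi$ be the period map of $V'$, so that $V'=\varphi^*{\mathbb V}$, and let $\tau'$ be the component of $\tau$ in $V'$. We may shrink $S$ and assume that $\varphi\colon S\to Z$ is smooth and topologically locally trivial, with $Z$ smooth.

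The class of $\tau'$ defines a flat section of $R^1\varphi_*\CC\otimes{\mathbb V}_\CC$, that is, a map of local systems $(R^1\varphi_*\CC)^\vee\to{\mathbb V}_\CC$. The stalk of the image at $z$ is spanned by the periods of $\tau'$ on $\varphi^{-1}(z)$. It is contained in ${\mathbb V}^{1,0}_z$, and so it is isotropic. By Item~(1) every sub local system of $V'_\CC$ is a sum of some of the symplectic spaces $W_j$. Hence the image is zero. By Lemma~\ref{exact} the form $\tau'$ vanishes on the fibers of $\varphi$, i.e.~$\ker d\varphi\subset\ker\tau'$.

At a point where $\tau'$ is surjective, \eqref{cubic} gives the opposite inclusion. Hence $d\varphi$ and $\tau'$ have the same generic rank.
\end{proof}

Next we recall the result of~\cite{GMST} that we need; see Item~(i) in Subsection~1.6 of that paper. Its proof relies on the Ax--Schanuel theorem for Shimura varieties.

\begin{thm}[Grushevsky, Mondello, Salvati Manni, Tsimerman]\label{gmst}
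Let $Z\subset\cA_g$ be a compact irreducible subvariety. Suppose that the smallest special subvariety containing $Z$ is not compact, and that the universal family over it is not isogenous to a product. Then $\dim Z\le g-1$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{degenerates}]
Suppose that all local monodromies are finite. This remains true on finite covers. Since $V$ is not isotrivial, we have $m\ge 1$ in Proposition~\ref{structure}. Let $2g$ be the rank of $V_1$. By Griffiths' extension theorem~\cite{Gri}, the period map of $V_1$ extends to the compactification. Its image is a compact $Z\subset\cA_g$, and $\dim Z=g$ by Item~(2).

The generic Hodge group of $V_1$ contains the monodromy group, preserves $Q$ and commutes with $K_1$. Hence it equals $\Res_{K_1/\QQ}\Sp(V_1)$. This group has non trivial unipotent elements over $\QQ$, and it acts $\QQ$-irreducibly. Thus $Z$ satisfies the hypotheses of Theorem~\ref{gmst}, and this contradicts $\dim Z=g$.
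\end{proof}

\section{Abelian parts of Lagrangian fibers}\label{sec:fibers}

\subsection{Main results}
In this section $\pi\colon X\to\PP^n$ is a Lagrangian fibration on a HK variety.

\begin{prp}\label{tau}
Let $\Sigma\subset\PP^n$ be closed and irreducible. For a suitable smooth dense open $\Sigma^0\subset\Sigma$ the following hold:
\begin{enumerate}
\item $V_\Sigma$ is a variation on $\Sigma^0$, and $\sigma$ defines a closed form $\tau$ of finite area such that $\tau_b\colon T_b\Sigma^0\to V_{\Sigma,b}^{1,0}$ is injective for all $b\in\Sigma^0$.
\item Let $C^0\to\Sigma^0$ be a smooth curve, with completion $C$. Let $V_0$ be a constant direct summand of the pull-back of $V_\Sigma$, in which the pull-back of $\tau$ has a non zero component. Then $T(X)$ embeds in $H^1(C;\QQ)\otimes V_0$.
\end{enumerate}
In particular~\eqref{deltareg} holds, and if $\Sigma$ is extremal then $\tau$ is a Lagrangian structure.
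\end{prp}

The second result is about specialization. Let $\cZ\to\Delta$ be a flat projective morphism to a small disc. The spaces $\Gr^W_1H^1(Z_t;\QQ)$, for $t\not=0$, form a variation $V$ on $\Delta\setminus\{0\}$. Let $N$ be the logarithm of the unipotent part of its monodromy.

\begin{prp}\label{specialize}
The specialization map $H^1(Z_0;\QQ)\to V_t$ induces an injection
\[
\Gr^W_1H^1(Z_0;\QQ)\hra\ker N/\im N.
\]
In particular $a(Z_0)\le a(Z_t)$.
\end{prp}

\begin{prp}\label{zero}
If $X_b$ is totally degenerate, then $d\pi$ vanishes at a point of $X_b$.
\end{prp}

\subsection{Proof of Proposition~\ref{tau}}
By flatness every component of $\pi^{-1}(\Sigma)$ dominates $\Sigma$. Let $Y$ be the disjoint union of projective resolutions of these components, let $p\colon Y\to\Sigma$ be the projection, and let $\omega$ be the pull-back of $\sigma$ to $Y$. Choose $\Sigma^0$ so that over it $p$ is smooth, $\pi$ is topologically locally trivial, and $Y\to X$ is an immersion at some point of each fiber $Y_b$. Then $V_\Sigma$ is the image of $R^1\pi_*\QQ\to R^1p_*\QQ$ on $\Sigma^0$. Hence it is a subvariation of $R^1p_*\QQ$, which we polarize by a K\"ahler form $\kappa$ with rational class on $Y$.

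The form $\omega$ vanishes on $Y_b$. Given $v\in T_b\Sigma^0$, contraction of $\omega$ with local lifts of $v$ therefore gives a well defined $\tau(v)\in H^0(Y_b,\Omega^1)$. The form $\tau$ is closed, and it represents the class in $H^1(\Sigma^0;R^1p_*\CC)$ which the Leray filtration attaches to $[\omega]$. Its squared $L^2$ norm on a curve $C^0\to\Sigma^0$ is a constant multiple of the integral of $\omega\wedge\ov\omega\wedge\kappa^{n-1}$ over $Y\times_\Sigma C^0$. This is finite, because the integrand extends to a projective model. Thus $\tau$ has finite area.

Let us show that $\tau$ takes values in $V_\Sigma$. For every $b\in\PP^n$ the class $[\sigma]$ vanishes on a resolution of $X_b$, and hence on $X_b$. Thus it defines an element of $H^1(\Sigma^0;R^1\pi_*\CC)$, which maps to $[\tau]$. It follows that the component of $\tau$ in $V_\Sigma^\bot$ has zero class. By Lemma~\ref{exact} that component is zero.

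Suppose that $\tau(v)=0$. Let $y\in Y_b$ be a point at which $Y\to X$ is an immersion, and let $\tilde v\in T_yY$ be a lift of $v$. Then $\tilde v$ is $\sigma$-orthogonal to the Lagrangian subspace $T_yY_b$, and so it belongs to it. Hence $v=0$. This proves Item~(1).

For Item~(2), let $Y_C\to C$ be a smooth projective model of $Y\times_\Sigma C^0$ which maps to $X$. The kernel of $H^2(X;\QQ)\to H^2(X_b;\QQ)$ is a Hodge substructure whose complexification contains $[\sigma]$, so it contains $T(X)$. Hence the image of $T(X)$ in $H^2(Y_C;\QQ)$ lies in the first step of the Leray filtration, and we get maps
\[
T(X)\lra H^1(C;j_*R^1p_*\QQ)\lra H^1(C;\QQ)\otimes V_0,
\]
where $j\colon C^0\hra C$. These are morphisms of Hodge structures by~\cite[Section 15]{Zuc}. The image of $[\sigma]$ is not zero by Lemma~\ref{exact}. Since $T(X)$ is irreducible, the composition is injective. \qed

\subsection{Proof of Proposition~\ref{specialize}}
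After a finite base change, there is a semistable family $\cY\to\Delta$, possibly disconnected, with a projective surjection $\cY\to\cZ$. Here we use that every component of $\cZ$ dominates $\Delta$, by flatness. The variation $V$ is a direct summand of the variation with stalks $H^1(Y_t;\QQ)$. We have morphisms of mixed Hodge structures
\[
H^1(Z_0;\QQ)\lra H^1(Y_0;\QQ)\lra H^1_{\lim}(Y_t;\QQ).
\]
The first one is injective on $\Gr_1^W$, because the normalization of $Y_0$ is smooth and surjects onto $Z_0$. The second one is injective by the Clemens--Schmid sequence in degree one~\cite{Mor}, and hence it is injective on $\Gr_1^W$. The composition takes values in the limit of $V$, whose graded piece of weight one is $\ker N/\im N$. \qed

\subsection{Proof of Proposition~\ref{zero}}
Pull back local coordinates at $b$ to $X$. Their Hamiltonian vector fields commute, and their flows preserve $X_b$. Let $G\subset\Aut^0(X_b)$ be the Zariski closure of the group generated by the flows. It is connected and commutative, so a closed orbit $O\subset X_b$ is an abelian variety.

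Suppose that $\dim O>0$. Pull back an ample class by the action $G\times X_b\to X_b$, and consider the K\"unneth component in $H^1(G;\QQ)\otimes H^1(X_b;\QQ)$. Its restriction to $G\times O$ is the pull-back of the polarization of $O$, viewed as an element of $H^1(O;\QQ)^{\otimes 2}$. It is not zero, because $H^1(O;\QQ)\to H^1(G;\QQ)$ is injective. Hence $H^1(X_b;\QQ)\to H^1(O;\QQ)$ is not zero, and so $a(b)>0$, a contradiction.

Thus $O$ is a point. All the Hamiltonian vector fields vanish there, and hence so does $d\pi$. \qed

\section{The locus of infinite monodromy}\label{sec:locus}

\subsection{Main result}
Let $\Sigma\subset\PP^n$ be extremal. Let $\nu\colon\ov S\to\Sigma$ be a projective resolution which is an isomorphism over $\Sigma^0$, and such that $\ov S\setminus\Sigma^0$ has simple normal crossings. Let $D_\infty$ be the union of the boundary components around which $V_\Sigma$ has infinite monodromy, and let $U:=\nu(D_\infty)$.

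\begin{prp}\label{inductive}
Every irreducible component of $U$ is extremal.
\end{prp}

Proposition~\ref{inductive} is proved in Subsection~\ref{sub:inductive}.

\subsection{A maximum principle}
Given a variation $V$ of rank $2g>0$ on a reduced complex space, we let
\begin{equation}
\rho_V(x):=\max\{\|\gamma\|_x^{-2}\mid 0\not=\gamma\in V_{\ZZ,x}\}.
\end{equation}
This is a continuous function. The curves in the proof below are real analogues of the loci of products $E\times A$ used in~\cite{GMST}.

\begin{lmm}\label{maximum}
Let $B\subset\CC^k$ be a closed ball. Let $Y$ be a closed analytic subset of a neighborhood of $B$, all of whose components have dimension at least $g$. Let $\phi$ be a holomorphic function on $Y$, and let $V$ be a variation of rank $2g>0$ on $Y^0:=\{\phi\not=0\}$. Suppose that $\rho_V$ is bounded on $Y^0\cap B$, and that $\rho_V\le R$ on $Y^0\cap\partial B$. Then $\rho_V\le R$ on $Y^0\cap B$.
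\end{lmm}
\begin{proof}
Let $\epsilon>0$. The function $F:=\rho_V+\epsilon(|z|^2+\log|\phi|)$ tends to $-\infty$ as $\phi$ tends to $0$. Hence it attains its maximum on $Y^0\cap B$, say at $x$. It suffices to show that $x\in\partial B$, for then the lemma follows by letting $\epsilon$ tend to $0$.

Suppose that $x$ is interior. Choose a lattice vector $\gamma$ with $\rho_V(x)=\|\gamma\|_x^{-2}$, and let $\gamma'$ be its image under the Weil operator at $x$. Extend $\gamma$ and $\gamma'$ to flat real sections near $x$, and let $P$ be the plane that they span. The locus where the holomorphic map $P_\CC\to V_\CC/V^{1,0}$ has a kernel is analytic and contains $x$. It is the locus where a $2\times g$ matrix has rank at most $1$, so its codimension is at most $g-1$. Hence it contains a non constant holomorphic disc centered at $x$.

On this disc $P$ is a real Hodge substructure, and $P^{1,0}$ is spanned by $\gamma'-t\gamma$ for a holomorphic function $t$ which takes no real value. Therefore
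\[
\|\gamma\|^{-2}=\frac{|\operatorname{Im}t|}{|Q(\gamma,\gamma')|}
\]
is harmonic on the disc. The function $\|\gamma\|^{-2}+\epsilon(|z|^2+\log|\phi|)$ is then subharmonic and not harmonic. It is at most $F$, with equality at the center. Thus it has a local maximum at the center, and that is impossible.
\end{proof}

\subsection{Proof of Proposition~\ref{inductive}}\label{sub:inductive}
Let $U_0$ be a component of $U$, and let $u:=\dim U_0$. Let $D$ be a component of $D_\infty$ with $\nu(D)=U_0$. Choose a small disc $\Delta\subset\ov S$ transverse to $D$ at a general point, and let $b\in U_0$ be the image of its center. Then $U$ has dimension $u$ at $b$, and $a(b)=a(U_0)$. By~\eqref{deltareg} it suffices to show that $u\ge a(b)$.

First we remove from $V:=V_\Sigma$ the abelian part of $X_b$. Let $\Omega\subset\PP^n$ be a small neighborhood of $b$ such that every class in $H^1(X_b;\QQ)$ extends to $\pi^{-1}(\Omega)$. Let $\Sigma_1\subset\Omega$ be the branch of $\Sigma$ at $b$ which contains $\nu(\Delta)$, and let $\Sigma_1^0:=\Sigma_1\cap\Sigma^0$. The latter is connected. The elements of $H^1(X_b;\QQ)$ define flat sections of $V$ on $\Sigma^0_1$.

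Let $N\not=0$ be the monodromy logarithm along $\Delta$. By Proposition~\ref{specialize}, there is a $2a(b)$-dimensional space of flat sections which injects into $\ker N/\im N$. Let $I$ be a rational $Q$-isotropic subspace of it, of dimension $a(b)$. Set
\[
\ov V:=I^\bot/I,\qquad \ov V^{1,0}:=\im\bigl(V^{1,0}\cap I_\CC^\bot\to\ov V_\CC\bigr).
\]
Since $I$ is real and isotropic, we have $V^{1,0}\cap I_\CC=0$, and dually $V^{1,0}+I^\bot_\CC=V_\CC$. Hence $\ov V^{1,0}$ is a holomorphic subbundle of rank
\begin{equation}\label{rango}
g:=a(\Sigma)-a(b)=\dim\Sigma-a(b).
\end{equation}
It inherits the Riemann relations from $V^{1,0}$. Thus $\ov V$ is a variation of rank $2g$ on $\Sigma_1^0$. Let $\rho:=\rho_{\ov V}$. We claim that $g>0$, and that the following hold:
\begin{enumerate}
\item[(a)] $\rho$ is unbounded in every neighborhood of $b$.
\item[(b)] If $K\subset\Sigma_1\setminus U$ is compact, then $\rho$ is bounded on $K\cap\Sigma_1^0$.
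\end{enumerate}
In fact $I\cap\im N=0$, and taking orthogonals gives $I^\bot+\ker N=V$. Hence $N(I^\bot)=\im N$ is not contained in $I$, so $N$ acts non trivially on $\ov V$. In particular $g>0$. By Schmid's norm estimates~\cite{Sch}, the norm of a lattice vector in $N(\ov V)$ tends to $0$ along $\Delta$. This proves~(a). On $\nu^{-1}(K)$ the local monodromy groups of $V$, and hence those of $\ov V$, are finite. Thus the period map of $\ov V$ extends across the boundary near this compact set~\cite{Gri}, and~(b) follows.

Now suppose that $u<a(b)$. Take affine coordinates centered at $b$, and let $\lambda\colon\CC^n\to\CC^{u+1}$ be a general linear map. Since $u+1\le\dim\Sigma$, the restriction of $\lambda$ to $\Sigma_1$ is open near $b$. Let $B\subset\Omega$ be a small closed ball centered at $b$, so that $\lambda^{-1}(0)\cap U\cap B=\{b\}$. For small $\eta>0$ the compact set $\Sigma_1\cap\partial B\cap\{|\lambda|\le\eta\}$ does not meet $U$. By~(b) we have $\rho\le R$ on it, for some $R$. Lastly, let $\phi$ be a polynomial which vanishes on $\Sigma_1\setminus\Sigma_1^0$, but not on $\Sigma_1$.

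Let $x\in\Sigma_1\cap B$ be such that
\begin{equation}\label{buoni}
\phi(x)\not=0,\qquad|\lambda(x)|\le\eta,\qquad\lambda(x)\notin\lambda(U\cap B).
\end{equation}
Let $Y:=\Sigma_1\cap\lambda^{-1}(\lambda(x))$. Its components have dimension at least $\dim\Sigma-u-1$, and this is at least $g$ by~\eqref{rango}. The set $Y\cap B$ does not meet $U$, so $\rho$ is bounded on it by~(b). Lemma~\ref{maximum} gives $\rho(x)\le R$.

The set $\lambda(U\cap B)$ is compact and has empty interior in $\CC^{u+1}$. Hence the points satisfying~\eqref{buoni} are dense in a neighborhood of $b$ in $\Sigma_1$. By continuity $\rho\le R$ near $b$, and this contradicts~(a). \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorem~\ref{strata}, Corollary~\ref{alternative} and Theorem~\ref{complete}}
\begin{proof}[Proof of Theorem~\ref{strata}]
By Proposition~\ref{tau} the variation $V_\Sigma$ has a Lagrangian structure $\tau$. Item~(1) follows from Proposition~\ref{structure}. If $V_0\not=0$, then the component of $\tau$ in $V_0$ is not zero, because $\tau$ is surjective. It remains non zero on a suitable curve, and Item~(2) follows from Item~(2) of Proposition~\ref{tau}.

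For Item~(3), let $\Sigma'\subset\Sigma$ be extremal of minimal dimension. If $V_{\Sigma'}$ is not isotrivial, then its locus $U\subsetneq\Sigma'$ is not empty by Corollary~\ref{degenerates}. The components of $U$ are extremal by Proposition~\ref{inductive}, and this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alternative}]
Apply Item~(3) of Theorem~\ref{strata} to $\Sigma=\PP^n$. If $\Sigma'$ is a point, the fiber over it is totally degenerate. Otherwise apply Item~(2) to $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
As in the proof of Proposition~\ref{tau}, the $2$-form defines a closed form $\tau$ of finite area, with values in $(R^1p_*\CC)^{1,0}$. It is an isomorphism at the image of a point where the $2$-form is non degenerate. Since $S$ has no boundary, Corollary~\ref{degenerates} shows that $R^1p_*\QQ$ is isotrivial.
\end{proof}

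\subsection{Proof of Theorem~\ref{verygeneral}}\label{sub:general}
Let $f:=c_1(\pi^*{\mathscr O}_{\PP^n}(1))$, let $h$ be an ample class, and let $M$ be the base of the universal deformation of $(X,f,h)$. By Matsushita~\cite{Mat2}, after shrinking $M$ the fibration extends to the universal family:
\begin{equation}\label{famiglia}
\Pi\colon\cX\lra\PP^n\times M.
\end{equation}
For very general $t\in M$ we have $T(X_t)=\langle f,h\rangle^\bot$, and the Hodge group of $T(X_t)$ is the full special orthogonal group, see~\cite{vGV}. This is the meaning of very general in Theorem~\ref{verygeneral}. The lemma below is a form of the universal property of the Kuga--Satake construction proved in loc.~cit.

\begin{lmm}[van Geemen, Voisin]\label{spin}
Let $T$ be a polarized Hodge structure of $K3$ type, of dimension $r\ge 5$, with Hodge group $\SO(T)$. If $T\subset H'\otimes H$, where $H',H$ are polarizable of type $\{(1,0),(0,1)\}$, then $\dim H\ge 2^{\lfloor (r-1)/2\rfloor}$.
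\end{lmm}
\begin{proof}
The complexified Lie algebra of the Hodge group of $H'\oplus H$ is reductive and surjects onto the simple algebra $\fso(T_\CC)$. Hence it contains $\fso(T_\CC)$ as a direct factor. Let $e$ be the component in this factor of the element which acts by $(p-q)/2$ on vectors of type $(p,q)$. Its eigenvalues on $T_\CC$ are $1,0,\dots,0,-1$.

On an irreducible $\fso(T_\CC)$-submodule of $H_\CC$ or $H'_\CC$ the eigenvalues of $e$ differ by at most $1$. Such a module is therefore trivial or (half) spin, and the eigenvalues are $0$ or $\pm\frac12$ respectively. Since $e$ has the eigenvalue $1$ on $H'_\CC\otimes H_\CC$, a (half) spin module occurs in $H_\CC$.
\end{proof}

Now let $(X,h,\pi)$ be very general, and let $\Sigma$ be extremal. We claim that $V_0=0$ in Theorem~\ref{strata}. Suppose the contrary. By Item~(2) of that theorem, Lemma~\ref{spin} with $r=b_2(X)-2$, and~\eqref{bound}, we get
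\[
2n\ge 2\dim\Sigma\ge\rk V_0\ge 2^{\lfloor (b_2(X)-3)/2\rfloor}\ge 2n.
\]
Thus $\Sigma=\PP^n$ and $\pi$ is isotrivial. By Kim, Laza and Martin~\cite{KLM}, the smooth fibers of an isotrivial Lagrangian fibration on a HK variety are isogenous to $E^n$ for an elliptic curve $E$. Since $T(X)$ is irreducible, it embeds in $H^1(C;\QQ)\otimes H^1(E;\QQ)$. Then Lemma~\ref{spin} gives $2\ge 4$, and this proves the claim.

By Item~(1) of Theorem~\ref{strata}, the period map of $V_\Sigma$ is generically finite. Let $\Sigma'\subset\Sigma$ be as in Item~(3) of that theorem. The claim, applied to $\Sigma'$, gives $V_{\Sigma'}=0$. Hence $\Sigma'$ is a point, and the fiber over it is totally degenerate. \qed

\subsection{Proof of Theorem~\ref{main}}
The map $\Pi$ in~\eqref{famiglia} is projective and flat. By Theorem~\ref{verygeneral} there is a sequence $(b_k,t_k)\in\PP^n\times M$, with $t_k$ tending to the base point $0$, such that the fibers of $\Pi$ over these points are totally degenerate. We may assume that $b_k$ tends to some $b\in\PP^n$.

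On an irreducible analytic subset of $\PP^n\times M$ the function $a$ is constant outside a proper analytic subset. One sees this by resolving the inverse image, as in the proof of Proposition~\ref{tau}. By induction on the dimension, a neighborhood of $(b,0)$ has a finite analytic stratification such that $a$ is constant on the strata. Hence $(b,0)$ lies in the closure of a stratum on which $a=0$. Choose a holomorphic disc centered at $(b,0)$ whose other points map to that stratum. By Proposition~\ref{specialize} we get $a(X_b)=0$. The last assertion of the theorem is Proposition~\ref{zero}. \qed

\appendix
\section{Cubic forms and symplectic Lie algebras}

\subsection{Statement}
Let $(W,Q)$ be a complex symplectic vector space, and let $W=F\oplus F'$ be a decomposition into Lagrangian subspaces. It induces a grading of $\fsp(W)$ with three terms. Let $\fs\subset\fsp(W)$ be a graded simple subalgebra such that $\fs\cdot W=W$, and let
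\[
\fp:=\{\xi\in\fs\mid \xi F\subset F',\ \xi F'=0\}.
\]

\begin{prp}\label{lie}
Suppose that there is a non zero linear map $F\to\fp$, $\alpha\mapsto\theta_\alpha$, such that $\theta_\alpha\beta=\theta_\beta\alpha$ for all $\alpha,\beta\in F$. Then $\fs=\fsp(W)$.
\end{prp}

This belongs to the classical theory of linear Lie algebras with a non zero first prolongation, see~\cite{KN}. We give a direct proof, since $W$ is not assumed to be irreducible.

\subsection{Proof}
We identify $\Sym^2W$ with $\fsp(W)$ by setting $(x\cdot y)(z):=Q(x,z)y+Q(y,z)x$. The trilinear form $c(\alpha,\beta,\gamma):=Q(\theta_\alpha\beta,\gamma)$ on $F$ is symmetric.

Since $\fs$ is simple, $\fp$ is irreducible under the part of $\fs$ of degree zero, and it contains a long root vector $e$. Complete it to the $\mathfrak{sl}_2$-triple $(e,H,e')$ of that root, with $H$ of degree zero and $e'$ of degree opposite to that of $e$. We use subscripts for the eigenspaces of $H$. Because the root is long, we have $\fs_2=\CC e$ and $\fs_j=0$ for $j>2$, and the bracket $\fs_1\times\fs_1\to\CC e$ is non degenerate.

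Write the $\fs_2$-component of $\theta_\alpha$ as $\ell(\alpha)e$. Up to a constant, $\ell(\alpha)$ is the Killing pairing of $\theta_\alpha$ with $e'$. The conjugates of $e'$ under the group of degree zero span the dual of $\fp$. Hence we may choose the triple so that $\ell\not=0$.

Since $e^2=0$, we have $W=W_{-1}\oplus W_0\oplus W_1$, where $W_{-1}=\im e'\subset F$ and $W_1=\im e\subset F'$. The symmetric form $\beta(u,u'):=Q(eu,u')$ on $W_{-1}$ is non degenerate, and
\begin{equation}\label{fattorizza}
c(\alpha,u,u')=\ell(\alpha)\beta(u,u'),\qquad \alpha\in F,\quad u,u'\in W_{-1}.
\end{equation}

We claim that $\dim W_1=1$. Suppose that $\dim W_1\ge 2$. For $\alpha,u\in W_{-1}$, symmetry of $c$ and~\eqref{fattorizza} give $\ell(\alpha)u=\ell(u)\alpha$. Hence $\ell$ vanishes on $W_{-1}$, and so $\ell=Q(w,\cdot)$ for a non zero $w\in F'\cap W_0$. Let $u\in W_{-1}$. By~\eqref{fattorizza} the $\fs_1$-component of $\theta_u$ maps $u'\in W_{-1}$ to $\beta(u,u')w$. An element of $\fsp(W)_1$ is determined by its restriction to $W_{-1}$, so that component equals $eu\cdot w$. Thus $W_1\cdot w\subset\fs_1$. For $\xi\in\fs_1$ and $x\in W_1$ we have
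\[
[\xi,x\cdot w]=x\cdot\xi w.
\]
Since the bracket on $\fs_1$ is non degenerate, there exists $\xi\in\fs_1$ with $\xi w\not=0$. Then $W_1\cdot\xi w$ is a subspace of $\CC e$ of dimension $\dim W_1$. This contradiction proves the claim.

By the claim $e=x\cdot x$ for some $x\in W$. Let $O$ be the orbit of $x$ under the connected group with Lie algebra $\fs$. The elements $y\cdot y$, for $y\in O$, span $\fs$. Since $\fs\cdot W=W$, it follows that $O$ spans $W$. Hence $Q(y,y')\not=0$ for general $(y,y')$ in the irreducible variety $O\times O$. From
\[
[y\cdot y,\,y'\cdot y']=4Q(y,y')\,y\cdot y'
\]
we get that $y\cdot y'\in\fs$ for general $y,y'\in O$, and therefore for all $y,y'\in O$. These elements span $\Sym^2W$. \qed

\end{document}
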